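\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{1.5cm}
\begin{center}
{\LARGE\bf Normal ordering and a Dirac phase near $\pi$\\[2mm]
from neutrino--gaugino mixing}
\end{center}
\vspace{1.5cm}
{\Large\bf Abstract}\\
We study neutrino masses generated at the tree level by gaugino exchange alone, in the MSSM with a generation dependent U(1) gauge symmetry. For arbitrary lepton charges we derive a sum rule which is necessary and sufficient for given masses and mixings to arise in this way. It contains neither sneutrino vacuum expectation values nor superparticle masses. The smallest anomaly-free models gauge $L_\alpha-L_\beta$. We construct their vacuum with softly broken $R$-parity and solve all three of them. With five real parameters, the $L_e-L_\mu$ model reproduces the six oscillation parameters of a December 2026 global fit within $1\sigma$. It forbids the inverted ordering and predicts $m_1=0$ and $\sin^2\theta_{23}\geq 0.514\pm0.015$. At the best-fit masses and angles it gives $\delta=190^\circ$ or $170^\circ$ and $|m_{ee}|=3.5$~meV. It also fixes the lepton flavor ratios in neutralino decay.

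\newpage

Neutrino oscillation data have become precise enough to test relations among the masses, the angles and the Dirac phase. After the recent JUNO measurement \cite{juno}, the global fit of ref.~\cite{val} favors the normal ordering (NO) over the inverted ordering (IO) by $\Delta\chi^2=14.1$. For NO it gives
\begin{align}
&s_{12}^2=0.3033^{+0.0057}_{-0.0056},\qquad
s_{13}^2=0.02212^{+0.00054}_{-0.00055},\qquad
s_{23}^2=0.546^{+0.017}_{-0.024},\nonumber\\
&\Delta m^2_{21}=(7.42\pm0.07)\times10^{-5}~{\rm eV}^2,\qquad
\Delta m^2_{31}=2.506^{+0.016}_{-0.014}\times10^{-3}~{\rm eV}^2,\nonumber\\
&\delta=(194^{+22}_{-20})^\circ ,
\label{data}
\end{align}
where $s_{ij}=\sin\theta_{ij}$, and we also write $c_{ij}=\cos\theta_{ij}$. NuFit~7.0 \cite{nufit} finds similar values. Its best fit for $\theta_{23}$ is in the first octant, however, and its preference for NO depends on which atmospheric data are used.

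In the minimal supersymmetric standard model (MSSM) with broken $R$-parity, vacuum expectation values (VEVs) of sneutrinos turn the gauginos into seesaw partners of the neutrinos \cite{rpv}. This produces only one mass, and the second is usually attributed to loops \cite{loop}. Suematsu pointed out that the gaugino of a generation dependent U(1)$_X$ supplies the second mass at the tree level \cite{sue}. He assumed equal sneutrino VEVs and $q_\mu=q_\tau$ for the U(1)$_X$ charges, and obtained IO with $\theta_{13}=0$, which is now excluded. He left open whether a vacuum with the required VEVs and negligible neutrino--Higgsino mixing exists. A later version \cite{sue2} obtains NO and $\theta_{13}\neq0$ with the help of charged lepton mixing. It has nearly bi-maximal mixing, needs a $Z'$ above 100~TeV, and leaves the vacuum problem unsolved. Banerjee, Byakti and Roy \cite{bbr} studied a supersymmetric $L_\mu-L_\tau$ model with the field content that we use below. They break $R$-parity in the superpotential, set the sneutrino VEVs to zero, and accommodate either ordering through a sum of tree and loop contributions.

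In this paper we show that the mechanism of ref.~\cite{sue} can account for all of eq.~(\ref{data}) by itself, and that it stays predictive when nothing is assumed about the sneutrino VEVs. We first determine all the masses and mixings that it can produce for given charges. We then solve the models with the fewest fields and construct their vacuum. The one with $X=L_e-L_\mu$ requires NO and a phase $\delta$ close to $\pi$. To our knowledge the sum rule and these predictions are new. They are tree level results. All numbers are direct evaluations of the closed formulas given below, and we perform no new fit to the data.

We make three assumptions.
\begin{itemize}
\item[(i)] The superfields $L_\alpha$ and $E^c_\alpha$ have U(1)$_X$ charges $q_\alpha$ and $-q_\alpha$. Quarks and Higgs doublets are neutral. The symmetry is broken by standard model singlets with nonzero U(1)$_X$ charge.
\item[(ii)] The superpotential is renormalizable and conserves $R$-parity, with the singlet scalars even. Only soft scalar terms break $R$-parity.
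\item[(iii)] The U(1)$_Y$ and U(1)$_X$ gauginos have no kinetic or mass mixing.
\end{itemize}
Assumptions (i) and (iii) are also made in ref.~\cite{sue}. By (i) the charged lepton masses can be diagonalized without changing $Q={\rm diag}(q_e,q_\mu,q_\tau)$, and we work in that basis. By (ii) the neutrinos have no mass term with Higgsinos or singlinos.

Let us first take two singlets $S$ and $\bar S$ of charges $+1$ and $-1$, with $W=W_{\rm MSSM}-\mu_SS\bar S$. We write $\langle H^0_{1,2}\rangle=v_{1,2}$, $\langle S\rangle=w$ and $\langle\bar S\rangle=\bar w$, all positive. The quantities $u_\alpha=\langle\tilde\nu_\alpha\rangle^\ast$ are arbitrary small complex numbers. In terms of $\lambda=(g_2\lambda_{W_3}-g_1\lambda_Y)/\sqrt2$ and $\lambda'=\sqrt2g_X\lambda_X$, the complete mass terms of the neutral fermions are
\begin{align}
-{\cal L}={}&\tfrac12\left(M_2\lambda_{W_3}^2+M_1\lambda_Y^2+M_X\lambda_X^2\right)
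-\mu\tilde H_1\tilde H_2-\mu_S\psi_S\psi_{\bar S}\nonumber\\
&+\lambda\left(u^T\nu+v_1\tilde H_1-v_2\tilde H_2\right)
+\lambda'\left(u^TQ\nu+w\psi_S-\bar w\psi_{\bar S}\right)+{\rm h.c.}
\label{lag}
\end{align}
We eliminate the heavy fields by their equations of motion. The Higgsinos leave $-v_1v_2\lambda^2/\mu$, and the singlinos leave $-w\bar w\lambda'^2/\mu_S$. After the electroweak gauginos are eliminated at fixed $\lambda$, eq.~(\ref{lag}) becomes $\lambda^2/2A+\lambda'^2/2B+\lambda\,u^T\nu+\lambda'u^TQ\nu+{\rm h.c.}$, where
\begin{equation}
\frac1A=\left(\frac{g_2^2}{2M_2}+\frac{g_1^2}{2M_1}\right)^{-1}-\frac{2v_1v_2}{\mu},
\qquad
\frac1B=\frac{M_X}{2g_X^2}-\frac{2w\bar w}{\mu_S}.
\label{AB}
\end{equation}
Removing $\lambda$ and $\lambda'$, and absorbing a sign by $\nu\to i\nu$, we obtain the light mass matrix\footnote{The matrix of ref.~\cite{sue} corresponds to equal $u_\alpha$ and $\mu,\mu_S\to\infty$. The singlino term in $B$ is in general as large as the gaugino term.}
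\begin{equation}
M=A\,uu^T+B\,(Qu)(Qu)^T,\qquad
M_{\alpha\beta}=Au_\alpha u_\beta\,(1+\kappa q_\alpha q_\beta),
\label{M}
\end{equation}
with $\kappa=B/A$. The relative corrections are of order $u^2/M_{1,2,X}^2\sim10^{-13}$. Any other sector of massive charged singlets changes only the value of $B$, since it communicates with the neutrinos only through $\lambda'$. The phases of $A$ and $u_\alpha$ can be absorbed in the lepton fields. Thus $M$ has five real parameters, the three $|Au_\alpha^2|$ and the complex $\kappa$.

The rank of $M$ is at most two, and the data require it to be exactly two. We write
\begin{equation}
M_{\alpha\beta}=\sum_i\hat m_iU^\ast_{\alpha i}U^\ast_{\beta i},\qquad |\hat m_i|=m_i .
\label{diag}
\end{equation}
Here $U$ has the standard form with $U_{e3}=s_{13}e^{-i\delta}$, and the Majorana phase is kept in the complex masses $\hat m_i$. The index $0$ will denote the massless state, which is $i=1$ for NO and $i=3$ for IO. The vector $n_\alpha=U_{\alpha0}$ satisfies $Mn=0$. None of its components vanishes, since every $|U_{\alpha i}|$ exceeds 0.14 at $3\sigma$ \cite{nufit}.

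Rank two means that $AB\neq0$ and that $u$ and $Qu$ are independent. Then $Mn=0$ is equivalent to
\begin{equation}
n^Tu=0,\qquad n^TQu=0.
\label{null}
\end{equation}
It follows that the three charges must be different. For example, $q_\mu=q_\tau$ gives $(q_e-q_\mu)u_en_e=0$, so that $(q_e-q_\mu)u_e=0$ and $Qu=q_\mu u$, a contradiction. The charges of ref.~\cite{sue} therefore cannot be rescued by any choice of VEVs or gaugino masses.\footnote{For $q_\mu=q_\tau$, eq.~(\ref{M}) has the scaling form of ref.~\cite{scal}, which is known to give $\theta_{13}=0$.}

For three different charges we define
\begin{equation}
\tilde Q={\rm diag}(q_\mu q_\tau,\,q_\tau q_e,\,q_eq_\mu),\qquad
Q_{ij}=(U^\dagger QU)_{ij},\qquad \tilde Q_{ij}=(U^\dagger\tilde QU)_{ij}.
\end{equation}
Our general result is the following. {\it A rank two matrix (\ref{diag}) with all $U_{\alpha0}\neq0$ has the form (\ref{M}) for some $u$, $A$ and $B$ if and only if}
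\begin{equation}
\sum_i\hat m_i\,Q_{i0}\,\tilde Q_{i0}=0 .
\label{sum}
\end{equation}
{\it In that case the parameters are fixed, up to the normalization of $u$, by}
\begin{equation}
u_\alpha\propto\frac{d_\alpha}{U_{\alpha0}},\qquad
d=(q_\mu-q_\tau,\,q_\tau-q_e,\,q_e-q_\mu),\qquad
\kappa=\frac{\sum_i\hat m_iQ_{i0}^2}{\sum_i\hat m_i\tilde Q_{i0}^2}.
\label{inv}
\end{equation}

To prove it, we note that eq.~(\ref{null}) makes the vector with components $n_\alpha u_\alpha$ orthogonal to $(1,1,1)$ and to $(q_e,q_\mu,q_\tau)$. This vector is therefore proportional to $d$, and the only candidate up to normalization is $u_\alpha=d_\alpha/n_\alpha$. Its components are nonzero and the charges are different, so $u$ and $Qu$ form a basis of the plane $n^Ty=0$. Hence every symmetric matrix with $Mn=0$ has a unique expansion
\begin{equation}
M=A\,uu^T+B\,(Qu)(Qu)^T+C\left[u(Qu)^T+(Qu)u^T\right],
\label{ABC}
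\end{equation}
and it has the form (\ref{M}) exactly when $C=0$. Put $\Delta=-d_ed_\mu d_\tau\neq0$. The identities $\sum d_\alpha=\sum q_\alpha d_\alpha=0$ and $\sum q_\alpha^2d_\alpha=\sum\tilde Q_{\alpha\alpha}d_\alpha=\Delta$, together with $\tilde QQ=q_eq_\mu q_\tau{\bf 1}$, give
\begin{equation}
(Qn)^Tu=(\tilde Qn)^TQu=0,\qquad (Qn)^TQu=(\tilde Qn)^Tu=\Delta .
\end{equation}
Contracting eq.~(\ref{ABC}) with $Qn$ and $\tilde Qn$ and inserting eq.~(\ref{diag}), we find
\begin{equation}
A\Delta^2=\sum_i\hat m_i\tilde Q_{i0}^2,\qquad
B\Delta^2=\sum_i\hat m_iQ_{i0}^2,\qquad
C\Delta^2=\sum_i\hat m_iQ_{i0}\tilde Q_{i0}.
\end{equation}
This proves eqs.~(\ref{sum}) and (\ref{inv}). The sum rule is one complex condition. Once the masses and angles are measured, it is an equation for the Dirac and Majorana phases.

The charges are almost fixed if we add to the MSSM at most two singlets, of charges $x_a$, and no other chiral superfields. The SU(2)$^2$U(1)$_X$ and U(1)$_Y^2$U(1)$_X$ anomalies vanish when $\sum q_\alpha=0$, and the U(1)$_Y$U(1)$_X^2$ anomaly vanishes identically. The gravitational and cubic anomalies require
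\begin{equation}
\sum_\alpha q_\alpha+\sum_ax_a=0,\qquad \sum_\alpha q_\alpha^3+\sum_ax_a^3=0 .
\end{equation}
The first condition calls for two singlets with $x_2=-x_1$. The second then gives $\sum q_\alpha^3=3q_eq_\mu q_\tau=0$. We are left with the familiar symmetries $L_\alpha-L_\beta$ \cite{he}, with lepton charges $(1,-1,0)$ in some order. Eq.~(\ref{inv}) requires all three sneutrinos to have VEVs. Soft terms that induce them for the two flavors with $q_\alpha=\pm1$ exist only if $x_1=\pm1$. There are thus three minimal models, all described by eq.~(\ref{lag}). If $\gamma$ is the flavor with $q_\gamma=0$, then $\tilde Q_{i0}=-U^\ast_{\gamma i}U_{\gamma0}$, and the sum rule reduces to
\begin{equation}
\sum_i\hat m_i\,U^\ast_{\gamma i}\,Q_{i0}=0 .
\label{sum2}
\end{equation}
We solve it throughout the region
\begin{equation}
0.286\leq s_{12}^2\leq0.322,\qquad 0.0204\leq s_{13}^2\leq0.0241,\qquad
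0.41\leq s_{23}^2\leq0.59,
\label{box}
\end{equation}
with $r\equiv(\Delta m^2_{21}/\Delta m^2_{31})^{1/2}\leq0.177$ for NO. This region contains the $3\sigma$ ranges of ref.~\cite{val} for both orderings.

We begin with $X=L_e-L_\mu$, for which $\gamma=\tau$. The mass matrix is
\begin{equation}
M=A\begin{pmatrix}
(1+\kappa)u_e^2&(1-\kappa)u_eu_\mu&u_eu_\tau\\
(1-\kappa)u_eu_\mu&(1+\kappa)u_\mu^2&u_\mu u_\tau\\
u_eu_\tau&u_\mu u_\tau&u_\tau^2
\end{pmatrix}.
\label{Memu}
\end{equation}
It obeys $\det M=0$ and $M_{ee}M_{\mu\tau}^2=M_{\mu\mu}M_{e\tau}^2$. With $z=e^{i\delta}$, the quantities that enter eq.~(\ref{sum2}) are
\begin{align}
&U_{\tau1}=s_{12}s_{23}-c_{12}c_{23}s_{13}z,\qquad U_{\tau2}=-(h_1+h_2z),\qquad U_{\tau3}=c_{23}c_{13},\nonumber\\
&Q_{21}=P+R'\cos\delta+iR\sin\delta,\qquad Q_{31}=c_{13}(f_1+f_2z),\nonumber\\
&Q_{32}=-c_{13}\left[c_{12}s_{23}c_{23}-s_{12}s_{13}(1+s_{23}^2)z\right],
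\label{elem}
\end{align}
where
\begin{align}
&f_1=s_{12}s_{23}c_{23},\quad f_2=c_{12}s_{13}(1+s_{23}^2),\quad
h_1=c_{12}s_{23},\quad h_2=s_{12}c_{23}s_{13},\nonumber\\
&P=s_{12}c_{12}(c_{13}^2+c_{23}^2-s_{23}^2s_{13}^2),\quad
R=s_{23}c_{23}s_{13},\quad R'=R\cos2\theta_{12}.
\end{align}

This model has no solution with IO. Put $t=\tan\theta_{12}$, $\xi=2s_{13}\tan\theta_{23}$ and $\zeta=s_{13}^2(1+1/s_{23}^2)<1$. For $m_3=0$, eqs.~(\ref{sum2}) and (\ref{elem}) give
\begin{equation}
\frac{m_2}{m_1}=\left|\frac{U_{\tau1}Q_{31}}{U_{\tau2}Q_{32}}\right|=\frac{|N|}{|D|},\qquad
N=t^2+\xi tz-\zeta z^2,\qquad D=1-\xi tz-\zeta t^2z^2 .
\end{equation}
The terms in $\cos2\delta$ cancel in the difference
\begin{equation}
|D|^2-|N|^2=(1+t^2)(1-\zeta)\left[(1-t^2)(1+\zeta)-2\xi t\cos\delta\right].
\end{equation}
Thus $m_2>m_1$ would need $\xi\tan2\theta_{12}\cos\delta>1+\zeta$. This is impossible, because $\xi\tan2\theta_{12}<0.98$ in the region (\ref{box}).

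For NO the sum rule reads
\begin{equation}
\frac{\hat m_2}{\hat m_3}=
\frac{c_{23}c_{13}^2\,(f_1+f_2e^{i\delta})}{(h_1+h_2e^{-i\delta})(P+R'\cos\delta+iR\sin\delta)} .
\label{main}
\end{equation}
Its argument is the Majorana phase. Its modulus is an equation for $x=\cos\delta$,
\begin{equation}
r^2=F(x)\equiv
\frac{c_{23}^2c_{13}^4\,(f_1^2+f_2^2+2f_1f_2x)}
{(h_1^2+h_2^2+2h_1h_2x)\left[(P+R'x)^2+R^2(1-x^2)\right]} .
\label{F}
\end{equation}
We now show that this has at most one root, and that the root is near $x=-1$. In the region (\ref{box}) we have
\begin{align}
&0.262<f_1<0.284,\quad 0.165<f_2<0.209,\quad h_1>0.527,\quad h_2<0.068,\nonumber\\
&0.619<P<0.730,\quad R<0.078,\quad 0.025<R'<0.034 .
\label{bounds}
\end{align}
Therefore $k_f=(f_1^2+f_2^2)/2f_1f_2$ lies between 1 and 1.16, and $k_h=(h_1^2+h_2^2)/2h_1h_2$ exceeds 3.9. For $|x|\leq1$ this gives
\begin{align}
\frac{d\ln F}{dx}&=\frac1{x+k_f}-\frac1{x+k_h}-\frac{2R'(P+R'x)-2R^2x}{(P+R'x)^2+R^2(1-x^2)}\nonumber\\
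&>\frac1{2.16}-\frac1{4.9}-\frac{2(0.034)(0.764)+2(0.078)^2}{(0.585)^2}>0.07 ,
\end{align}
so $F$ is strictly increasing. Next take $\delta=150^\circ$. There $|f_1+f_2z|\geq f_1\sin\delta>0.131$ and $|Q_{21}|<0.71$. Since $h_1/c_{23}<1.014$ and $h_2/c_{23}>0.076$, we also have $|h_1+h_2z|/c_{23}<0.95$. Together with $c_{13}^2>0.975$ these give $\sqrt F>0.189>r$. Hence
\begin{equation}
|\delta-180^\circ|<30^\circ
\label{30}
\end{equation}
for every solution, even at the corners of the region (\ref{box}).

By monotonicity a root exists if and only if
\begin{equation}
r\geq\sqrt{F(-1)}=\frac{c_{13}^2(f_1-f_2)}{(c_{12}\tan\theta_{23}-s_{12}s_{13})(P-R')} .
\label{exist}
\end{equation}
The right-hand side decreases with $s_{23}^2$. Indeed, the derivative of $f_1-f_2$ with respect to $s_{23}^2$ is $s_{12}\cot2\theta_{23}-c_{12}s_{13}<0.104-0.117<0$. The logarithmic derivatives of the two factors in the denominator are larger than $2$ and $-1$, respectively. So eq.~(\ref{exist}) is a lower bound $s_{23}^2\geq\sigma$. At the central values (\ref{data}) we have $r=0.1721$, while $\sqrt{F(-1)}=0.1795$ at $s_{23}^2=0.500$ and $0.1717$ at $s_{23}^2=0.515$. Expanding around the solution, we find
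\begin{align}
\sigma&\simeq0.514+2.1\,(s_{12}^2-0.3033)-15\,(s_{13}^2-0.02212)-1.9\,(r-0.1721)\nonumber\\
&=0.514\pm0.015 ,
\label{sigma}
\end{align}
where the errors in eq.~(\ref{data}) are added in quadrature.

\begin{table}[tb]
\begin{center}
\begin{tabular}{c|cccccc}\hline
$s_{23}^2$&$\delta$&$\arg(\hat m_2/\hat m_3)$&$|m_{ee}|$ (meV)&$|\kappa|$&$\arg\kappa$&$e:\mu:\tau$ (\%)\\ \hline\hline
0.514&$180^\circ$&$0^\circ$&3.66&0.64&$0^\circ$&$4.9:38.1:57.1$\\
0.546&$190^\circ$&$-21^\circ$&3.46&0.63&$-27^\circ$&$4.8:41.0:54.2$\\
0.563&$193^\circ$&$-27^\circ$&3.35&0.63&$-34^\circ$&$4.7:42.7:52.6$\\
0.587&$196^\circ$&$-33^\circ$&3.19&0.63&$-42^\circ$&$4.6:45.1:50.3$\\ \hline
\end{tabular}
\end{center}
{\footnotesize Table 1.~~Solutions of the $L_e-L_\mu$ model at the central values of $s_{12}^2$, $s_{13}^2$ and the mass splittings. The rows correspond to the bound $\sigma$, the best fit of $s_{23}^2$, and the upper ends of its $1\sigma$ and $3\sigma$ ranges \cite{val}. Reversing all phases gives the second solution. The last column is $|u_\alpha|^2/\sum_\beta|u_\beta|^2$.}
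\end{table}

At the best fit $s_{23}^2=0.546$, eq.~(\ref{F}) written for $y=1+\cos\delta$ is
\begin{equation}
\frac{0.4341\,(0.006769+0.10525y)}{(0.3154+0.0681y)(0.3888+0.0473y-0.0046y^2)}=0.02961 .
\end{equation}
Its root is $y=0.0156$, that is,
\begin{equation}
\delta=190^\circ\quad{\rm or}\quad170^\circ .
\end{equation}
The two values correspond to $\kappa$ and $\kappa^\ast$. Since the sum rule is sufficient as well as necessary, the model reproduces the central values of the three angles and the two splittings exactly. With no continuous parameter left, it then gives $190^\circ$, to be compared with the measured $(194^{+22}_{-20})^\circ$. The sum of the masses is 58.7~meV. The effective mass in neutrinoless double $\beta$-decay,
\begin{equation}
|m_{ee}|=\left|\hat m_2s_{12}^2c_{13}^2+\hat m_3s_{13}^2e^{2i\delta}\right|,
\end{equation}
is fixed by eq.~(\ref{main}). Table~1 lists the results for several values of $\theta_{23}$.

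If the $R$-conserving parameters respect $CP$, then $\kappa$ is real and there is no $CP$ violation in $M$, whatever the phases of $u_\alpha$. Only four parameters remain. Eq.~(\ref{30}) then forces $\delta=180^\circ$, and eq.~(\ref{sigma}) becomes a prediction of $s_{23}^2$ itself. It lies between the best fit (\ref{data}) and that of NuFit~7.0, whose two variants give $0.480^{+0.076}_{-0.015}$ and $0.480^{+0.025}_{-0.015}$. With the error in eq.~(\ref{sigma}) included, it agrees with each at about the $1\sigma$ level or better. The value $\delta=180^\circ$ is inside the $1\sigma$ range of all three analyses.\footnote{These comparisons use the published one-dimensional ranges and ignore correlations.}

The model $X=L_e-L_\tau$ follows by exchanging $\mu$ and $\tau$. Up to signs of rows and columns of $U$, this is the replacement $\theta_{23}\to\pi/2-\theta_{23}$, $\delta\to\delta+\pi$, which leaves the region (\ref{box}) invariant. The model therefore requires NO, $|\delta|<30^\circ$ and $s_{23}^2\leq0.486\pm0.015$. For $s_{23}^2=0.454$ it gives $\delta=\pm10^\circ$. It is in tension with ref.~\cite{val}, where $\delta=0$ is disfavored at $3.2\sigma$.

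For $X=L_\mu-L_\tau$ we have $\gamma=e$ and
\begin{align}
Q_{21}&=-s_{12}c_{12}(1+s_{13}^2)\cos2\theta_{23}-s_{13}(c_{12}^2z-s_{12}^2z^\ast)\sin2\theta_{23},\nonumber\\
Q_{31}&=-c_{13}(s_{12}\sin2\theta_{23}-c_{12}s_{13}z\cos2\theta_{23}),\nonumber\\
Q_{32}&=c_{13}(c_{12}\sin2\theta_{23}+s_{12}s_{13}z\cos2\theta_{23}).
\end{align}
In the region (\ref{box}), $|Q_{21}|<0.25$ and $|Q_{31}|>0.5c_{13}$. NO would need $r=s_{13}|Q_{31}|/(s_{12}c_{13}|Q_{21}|)>0.5$ and is excluded. For IO we put $\rho=m_2/m_1$ and $\omega=s_{13}\cot2\theta_{23}$. The sum rule gives
\begin{equation}
\frac{\hat m_2}{\hat m_1}=\frac{1-\omega z^\ast/t}{1+\omega tz^\ast},\qquad
\cos\delta=\frac{1-\rho^2+\omega^2(t^{-2}-\rho^2t^2)}{2\omega\,(t^{-1}+\rho^2t)} .
\end{equation}
The IO minimum of ref.~\cite{val} has $s_{23}^2=0.557$, $s_{13}^2=0.02231$ and $\rho^2=1.0304$. There we obtain $\delta=293^\circ$ or $67^\circ$ and $|m_{ee}|=48.5$~meV. The first value agrees with the IO result $\delta=(277^{+21}_{-23})^\circ$, so this model would be the candidate if the preference for NO disappeared. The three models predict disjoint combinations of ordering and phase, and the present data favor $L_e-L_\mu$. We keep to that model from here on.

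The required value $|\kappa|\simeq0.63$ needs no hierarchy among the superparticle masses. As an example, take $g_2^2=0.42$, $g_1^2=0.13$, $g_X=0.4$, $v_2/v_1=10$ and
\begin{equation}
(M_1,M_2,\mu,M_X,\mu_S,w,\bar w)=(1,\,2,\,2,\,4.07,\,4,\,7,\,1)~{\rm TeV}.
\label{ex}
\end{equation}
Eq.~(\ref{AB}) gives $1/A=5.88$~TeV and $1/B=9.22$~TeV, so that $\kappa=0.64$. The first row of Table~1 is then obtained from eq.~(\ref{Memu}) with
\begin{equation}
(u_e,u_\mu,u_\tau)=(-0.292,\,0.817,\,1)\times0.393~{\rm MeV}.
\label{uex}
\end{equation}

The VEV ratios can be measured independently. Suppose that the lightest superparticle is an MSSM neutralino $\chi$. When the lepton Yukawa couplings are neglected, the amplitude for $\chi\to W\ell_\alpha$ is $u_\alpha$ times a flavor independent factor, as in the usual bi-linear model \cite{decay}. Eq.~(\ref{inv}) then gives
\begin{equation}
\Gamma(We):\Gamma(W\mu):\Gamma(W\tau)=
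\frac1{|U_{e1}|^2}:\frac1{|U_{\mu1}|^2}:\frac4{|U_{\tau1}|^2},
\end{equation}
which is the last column of Table~1. In the bi-linear MSSM with a dominant tree level mass, these widths are instead roughly proportional to $|U_{\alpha3}|^2$, or $2:53:44$ at the best fit.

Several points remain to be examined. The first is the existence of the vacuum. We conserve baryon number and break $R$-parity by the gauge invariant soft terms\footnote{An $R$-odd soft mass $\tilde L_\tau^\dagger H_1$ is also allowed and would only shift $u_\tau$. The $R$-odd trilinear terms without singlets do not enter at the tree level, and we set them to zero.}
\begin{equation}
V_1=-\left(T_e\bar S\tilde L_e+T_\mu S\tilde L_\mu+b_\tau\tilde L_\tau\right)H_2+{\rm h.c.}
\label{V1}
\end{equation}
Small values of $T_e$, $T_\mu$ and $b_\tau$ are technically natural, because $R$-parity is restored when they vanish. Soft terms do not enter the running of superpotential couplings, so assumption (ii) is stable under renormalization.

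Define $D_Z=|H_1^0|^2-|H_2^0|^2+\sum|\tilde\nu_\alpha|^2$ and $D_X=|S|^2-|\bar S|^2+\sum q_\alpha|\tilde\nu_\alpha|^2$. For any $v_1\neq v_2$ and $w\neq\bar w$, and any positive $b_H$, $b_S$ and $\tilde m_\alpha^2$, consider
\begin{align}
V_0={}&\frac{g_1^2+g_2^2}8\left(D_Z-v_1^2+v_2^2\right)^2+\frac{g_X^2}2\left(D_X-w^2+\bar w^2\right)^2
+\sum_\alpha\tilde m_\alpha^2|\tilde\nu_\alpha|^2\nonumber\\
&+\frac{b_H}{v_1v_2}\left|v_2H_1^0-v_1H_2^{0\ast}\right|^2
+\frac{b_S}{w\bar w}\left|\bar wS-w\bar S^\ast\right|^2 .
\end{align}
On expansion this consists of a constant, the two $D$-terms, diagonal scalar masses and $-(b_HH_1^0H_2^0+b_SS\bar S+{\rm h.c.})$. It is therefore the $R$-conserving potential of the neutral scalars for a suitable choice of the soft masses. It is a sum of squares, and it vanishes only at $\tilde\nu_\alpha=0$ and $(H_1^0,H_2^0,S,\bar S)=(v_1,v_2,w,\bar w)$, up to gauge transformations. Its Hessian there is positive apart from the two gauge directions. The charged and colored scalars can be given positive squared masses as in the MSSM.

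By the implicit function theorem, this minimum persists when the small $V_1$ is added. Since $V_1$ is linear in the sneutrinos, the other VEVs change only at second order. At first order
\begin{equation}
u_e=\frac{T_e\bar wv_2}{\tilde m_e^2},\qquad
u_\mu=\frac{T_\mu wv_2}{\tilde m_\mu^2},\qquad
u_\tau=\frac{b_\tau v_2}{\tilde m_\tau^2}.
\end{equation}
Every small vector $u$ is thus realized, with no tree level neutrino--Higgsino mass term. For $\tilde m_\alpha=2$~TeV, eq.~(\ref{uex}) corresponds to $T_e\simeq-2.7$~MeV, $T_\mu\simeq1.1$~MeV and $b_\tau\simeq9.1$~GeV$^2$. The minimum is a local one, because the cubic terms dominate along $D$-flat directions at field values of order $\tilde m^2/|T|\sim10^9$~GeV. By rescaling the fields, the tunneling action is estimated to be of order $\tilde m^2/|T|^2\gtrsim10^{11}$, which makes the decay negligible. The same construction applies to the other two models.

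The second point is the constraint from the $Z'$ and from flavor violation. Its mass is $M_{Z'}^2=2g_X^2(w^2+\bar w^2)$. At the tree level it has no coupling to quarks and mixes with the $Z$ only through the tiny $u_\alpha$. The example (\ref{ex}) has $M_{Z'}/g_X=10$~TeV, above the reach of about 7~TeV of the LEP contact interaction limits \cite{lep}. Because the three charges differ, gauge invariance makes the lepton Yukawa couplings, the slepton masses and the $R$-even trilinear terms diagonal. Without $V_1$, each of $L_e$, $L_\mu$ and $L_\tau$ is conserved even after the singlets get their VEVs. Every amplitude for charged lepton flavor violation therefore contains two insertions of $V_1$, which amount to a factor of order $10^{-12}$.

The last point is the radiative correction. Below the superparticle masses, one-loop running multiplies $M_{\alpha\beta}$ by a factor of the form $I_\alpha I_\beta$ \cite{rge}. This only redefines $u_\alpha$, so the sum rule holds unchanged for the low energy parameters. Assumption (iii) is protected by the exchange $e\leftrightarrow\mu$, $S\leftrightarrow\bar S$, combined with a sign change of the U(1)$_X$ vector multiplet. Among the dimensionless couplings only the small muon and electron Yukawa couplings break this symmetry. A mixing of the two gauginos would appear as $C\neq0$ in eq.~(\ref{ABC}) and would change eq.~(\ref{sum2}) into
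\begin{equation}
\hat m_2U^\ast_{\tau2}Q_{21}+\hat m_3U^\ast_{\tau3}Q_{31}=-\frac CA\,U_{\tau1}M_{\tau\tau}.
\end{equation}
For the first row of Table~1, each term on the left has modulus $0.059m_3$, and $U_{\tau1}M_{\tau\tau}=0.25m_3$. A small real $C/A$ then shifts $\sigma$ by about $1.4|C/A|$. We have not computed the finite one-loop corrections at the superparticle scale. For comparable superparticle masses and moderate $v_2/v_1$, we estimate their relative size as a few times $g^2/16\pi^2$, or about one percent. Their effect on $\sigma$ would then be comparable to the error in eq.~(\ref{sigma}), and they would also generate a very small $m_1$.

It is useful to compare these results with other predictive schemes. The minimal gauged $L_\alpha-L_\beta$ models with three right-handed neutrinos also determine the $CP$ phases from the measured masses and angles \cite{asai}. Among those only $L_\mu-L_\tau$ survives, with a quasi-degenerate spectrum in strong tension with cosmology. With gauginos as the seesaw partners, $L_e-L_\mu$ is viable and the sum of the masses takes the smallest possible value. The Littlest Seesaw \cite{king} also has $m_1=0$ and uses fewer parameters, but it relies on a non-Abelian vacuum alignment. Its relation $s_{12}^2=(1-3s_{13}^2)/3c_{13}^2=0.318$ lies $2.6\sigma$ above the value in eq.~(\ref{data}). Our predictions need no alignment of the sneutrino VEVs.

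In summary, we have found the necessary and sufficient condition (\ref{sum}) for neutrino masses to come from tree level gaugino exchange under assumptions (i)--(iii). We have solved it for the three minimal anomaly-free models and constructed their vacuum. The $L_e-L_\mu$ model describes the current oscillation data with five real parameters, or with four if $CP$ is conserved. It would be ruled out by the inverted ordering, by a Dirac phase more than $30^\circ$ away from $180^\circ$, or by a value of $\sin^2\theta_{23}$ clearly below eq.~(\ref{sigma}). These are measurements that JUNO, DUNE and Hyper-Kamiokande are designed to make. The origin of the soft terms (\ref{V1}) and the full one-loop correction are left for further study.

\end{document}
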